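\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\left|#1\right|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Lattice points in Heisenberg norm balls]{A short proof of the lattice point estimates\\ on the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garg, Nevo and Taylor bounded the error in counting the integer points of the Heisenberg ball $\abs{z}^\alpha+A\abs{t}^{\alpha/2}\le R^\alpha$ in $\R^{2d}\times\R$. We give a short proof of their theorem. The upper bounds use only Poisson summation for discs in the plane and Jacobi's four-square theorem. The proof also removes the logarithmic factors, except when $d=1$ and $\alpha=4$, and lowers the exponent when $d=1$ and $\alpha>4$. For $\alpha=2$ the bound is attained exactly when $A$ is rational.
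\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction, notation and results}

\subsection{The Euclidean counting problem}
For $y\ge0$, let $G_n(y)$ be the number of integer points in the ball $\{x\in\R^n:\abs{x}^2\le y\}$, and let $V_n(y)$ be its volume. Put $G_n(y)=V_n(y)=0$ for $y<0$. The classical lattice point problem asks for the size of
\[
P_n(y)=G_n(y)-V_n(y).
\]
Pointwise bounds for $P_n$ can be very hard to obtain. The correct exponent is unknown for $n=2$, and Walfisz's bound $P_4(y)=O(y(\log y)^{2/3})$ rests on Vinogradov's method; see \cite{Kr,Wa}. Averages of $P_n$ are much easier to estimate. We will show that they suffice for the counting problem on the Heisenberg groups studied by Garg, Nevo and Taylor \cite{GNT}.

\subsection{The Heisenberg group and its norm balls}
The group ${\sf H}_d$ is $\C^d\times\R=\R^{2d}\times\R$ with the product
\[
(z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im}z\cdot\bar z').
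\]
Lebesgue measure $\abs{\,\cdot\,}$ is a Haar measure, and $\Z^{2d+1}$ is a lattice. For $\alpha,A>0$, the balls of the Heisenberg norm $(\abs z^\alpha+A\abs t^{\alpha/2})^{1/\alpha}$ are
\[
B_R=\{(z,t):\abs z^\alpha+A\abs t^{\alpha/2}\le R^\alpha\},
\qquad \abs{B_R}=R^{2d+2}\abs{B_1}.
\]
The case $\alpha=4$ is that of the Cygan--Kor\'anyi norm. We study
\[
E(R)=\#(\Z^{2d+1}\cap B_R)-\abs{B_R}.
\]

\noindent{\bf Notation}: Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $d,\alpha,A$ and on the exponent $\eta$ introduced below. We write $x_+=\max\{x,0\}$ and $\psi(x)=x-\lfloor x\rfloor-\frac12$.

\subsection{Statement of the main result}
The upper bounds of \cite[Theorem 1.1]{GNT} are
\begin{equation}\label{eq:GNT}
\abs{E(R)}\lesssim
\begin{cases}
R^{2d} & \text{if $\alpha=2$ or $d\ge3$},\\
R^4(\log R)^{2/3} & \text{if $d=2$},\\
R^{2+\max\{0,\delta(\alpha)\}}\log R & \text{if $d=1$ and $\alpha>2$},
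\end{cases}
\end{equation}
where $\delta(\alpha)=(1-\frac4\alpha)/(\frac32-\frac2\alpha)$. That theorem also asserts that the bound for $\alpha=2$ is best possible. We prove the following.

\begin{thm}\label{thm:main}
Let $d\ge1$, $\alpha,A>0$ and $R\ge2$.
\begin{enumerate}
\item If $d\ge2$ or $\alpha<4$, then $\abs{E(R)}\lesssim R^{2d}$.
\item If $d=1$, then
\[
\abs{E(R)}\lesssim
\begin{cases}
R^2\log R & \text{for }\alpha=4,\\
R^{2+\frac23(1-\frac4\alpha)} & \text{for }\alpha>4.
\end{cases}
\]
\item Let $\alpha=2$. If $A$ is rational, then $\limsup_{R\to\infty}R^{-2d}\abs{E(R)}>0$. If $A$ is irrational, then $E(R)=o(R^{2d})$.
\end{enumerate}
\end{thm}

Since $\frac23(1-\frac4\alpha)<\delta(\alpha)$ for $\alpha>4$, parts (1) and (2) contain all of \eqref{eq:GNT}. The sharpness assertion needs a qualification. The argument given for it in \cite{GNT} uses that $\abs z^2+A\abs t$ is an integer at lattice points. Part (3) proves the assertion for every rational $A$, and shows that it does not hold for any other $A$.

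\subsubsection{On the method of proof}
The proof in \cite{GNT} combines two methods. The first mollifies $B_R$ and applies Poisson summation in $\R^{2d+1}$. It requires three separate decay estimates for the Fourier transform of a body whose curvature vanishes in places. The second slices $B_R$ by the hyperplanes $t=\text{const}$ and quotes pointwise bounds for $P_{2d}$, including that of Walfisz. The recent work of Mao \cite{M} refines and extends these two methods.

We count instead along the lines parallel to the $t$-axis. An error of $O(1)$ on each line costs only $O(R^{2d})$, and what remains is a mean of $P_{2d}$ against a monotone weight (\S\ref{sec:lines}). The level sets of a monotone weight are intervals, so it is enough to bound the integral of $P_{2d}$ over an interval (\S\ref{sec:averages}). That estimate involves neither $\alpha$ nor $A$. The theorem follows in \S\ref{sec:proof} by integrating over the level sets.

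The closest earlier argument is that of Gath \cite{Ga1}, who counts along the same lines when $d=1$ and $\alpha=4$. He then expands the weight in a series and quotes results on Riesz means to obtain an $\Omega$-theorem. The ingredients of \S\ref{sec:averages} are classical (see \cite{Kr}): the Bessel series for the integral of $P_2$, Landau's differencing argument, the expression of $P_4$ through $\psi$, and the passage from four to more variables by summation. Our contribution is to combine these with the level set decomposition, which treats all $d$ and $\alpha$ together. The resulting estimates are compared with earlier ones in \S\ref{sec:comparison}.

\section{Averages of the Euclidean error term}\label{sec:averages}

\begin{prop}\label{prop:average}
Let $\eta=\frac12$ if $d=1$, and let $\eta\in(0,1)$ be arbitrary if $d\ge2$. Then for $0\le a<b$ and $h=b-a$,
\[
\abs{\int_a^bP_{2d}(y)\,dy}\lesssim(1+b)^{d-1}\,b^{\eta}h^{1-\eta}.
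\]
\end{prop}

For $b\le1$ this is clear, because $P_{2d}$ is bounded on $[0,1]$ and $h\le b^\eta h^{1-\eta}$. We therefore assume $b\ge1$ in the proof.

\subsection{The plane}
We use three textbook facts \cite[Appendix B]{Gr}. The indicator function of the disc $\abs z^2\le y$ has Fourier transform $\sqrt y\,J_1(2\pi\sqrt y\abs\xi)/\abs\xi$. The Bessel functions satisfy $(x^2J_2(x))'=x^2J_1(x)$. Finally, $\abs{J_1(x)}+\abs{J_2(x)}\lesssim x^{-1/2}$ for $x>0$.

\begin{proof}[Proof of Proposition \ref{prop:average} for $d=1$]
The function
\[
g(z)=\int_a^b\mathbf 1_{\{\abs z^2\le y\}}\,dy=(b-\abs z^2)_+-(a-\abs z^2)_+
\]
is continuous and compactly supported on $\R^2$. For $\xi\ne0$,
\[
\widehat g(\xi)=\int_a^b\frac{\sqrt y\,J_1(2\pi\sqrt y\abs\xi)}{\abs\xi}\,dy
=\left[\frac{y\,J_2(2\pi\sqrt y\abs\xi)}{\pi\abs\xi^2}\right]_{y=a}^{y=b}.
\]
Estimating each of these two expressions gives
\begin{equation}\label{eq:decay}
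\abs{\widehat g(\xi)}\lesssim\min\left\{hb^{1/4}\abs\xi^{-3/2},\ b^{3/4}\abs\xi^{-5/2}\right\}.
\end{equation}
Thus $\widehat g$ is absolutely summable over $\Z^2$, and the Poisson formula applies:
\begin{equation}\label{eq:poisson}
\int_a^bP_2(y)\,dy=\sum_{z\in\Z^2}g(z)-\int_{\R^2}g=\sum_{k\in\Z^2\setminus\{0\}}\widehat g(k).
\end{equation}
Put $K=\sqrt b/h$. Use the first bound in \eqref{eq:decay} for $\abs k\le K$ and the second for $\abs k>K$. Whether or not $K\ge1$, the sum is
\[
\lesssim hb^{1/4}K^{1/2}+b^{3/4}K^{-1/2}=2(bh)^{1/2}.\qedhere
\]
\end{proof}

Sierpi\'nski's bound for the circle problem is an immediate consequence.

\begin{lem}\label{lem:sierpinski}
If $X\ge1$ and $0\le y\le X$, then $\abs{P_2(y)}\lesssim X^{1/3}$.
\end{lem}

\begin{proof}
Let $h=X^{1/3}$. Since $G_2$ is non-decreasing and $V_2(y)=\pi y_+$,
\[
\frac1h\int_{y-h}^yP_2-\pi h\le P_2(y)\le\frac1h\int_y^{y+h}P_2+\pi h.
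\]
By the case just proved, both averages are $O((X/h)^{1/2})=O(X^{1/3})$.
\end{proof}

\subsection{Dimension four}
Jacobi's theorem \cite[Theorem 386]{HW} says that a positive integer has eight times as many representations by four squares as the sum of its divisors not divisible by $4$. Equivalently, for $y\ge0$,
\[
G_4(y)=1+8S(y)-32S(y/4),\qquad
S(y)=\sum_{k\ge1}\ \sum_{1\le m\le y/k}m.
\]

\begin{proof}[Proof of Proposition \ref{prop:average} for $d=2$]
For $x\ge0$ we have
\[
\sum_{1\le m\le x}m=\tfrac12\left((x-\psi(x))^2-\tfrac14\right)=\tfrac12x^2-x\psi(x)+O(1).
\]
If $0\le y\le b$, only $k\le b$ contribute to $S(y)$. As $\sum_{k\le b}k^{-2}=\pi^2/6+O(1/b)$, we get
\[
S(y)=\frac{\pi^2}{12}y^2-y\sum_{k\le b}\frac{\psi(y/k)}k+O(b).
\]
Since $V_4(y)=\pi^2y^2/2$, it follows that
\[
P_4(y)=8\sum_{k\le b}\frac yk\,\Psi(y/k)+O(b),\qquad\Psi(x)=\psi(x/4)-\psi(x).
\]
The function $\Psi$ is bounded and has a bounded primitive. Estimating trivially, or integrating by parts, we obtain
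\[
\abs{\int_a^by\,\Psi(y/k)\,dy}\lesssim b\min\{h,k\}\le b\,h^{1-\eta}k^\eta.
\]
Therefore
\[
\abs{\int_a^bP_4(y)\,dy}\lesssim b\,h^{1-\eta}\sum_{k\le b}k^{\eta-1}+bh\lesssim b^{1+\eta}h^{1-\eta}.\qedhere
\]
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Proposition \ref{prop:average} for $d\ge3$]
Let $0\le y\le b$, and define
\[
F(x)=V_4(y-\abs x^2)=\tfrac{\pi^2}2(y-\abs x^2)_+^2,\qquad x\in\R^{2d-4}.
\]
Then $\int F=V_{2d}(y)$, and $\nabla F$ is Lipschitz with constant $O(b)$. Hence the mean of $F$ over a unit cube differs by $O(b)$ from its value at the centre. Only $O(b^{d-2})$ unit cubes with integer centres meet the support of $F$, so
\[
\sum_{m\in\Z^{2d-4}}F(m)=V_{2d}(y)+O(b^{d-1}).
\]
Subtracting this from $G_{2d}(y)=\sum_mG_4(y-\abs m^2)$ gives
\[
P_{2d}(y)=\sum_{\abs m^2\le b}P_4(y-\abs m^2)+O(b^{d-1}).
\]
Now integrate over $[a,b]$. Each of the $O(b^{d-2})$ terms becomes an integral of $P_4$ over a subinterval of $[0,b]$ of length at most $h$. By the case $d=2$, the total is $O(b^{d-1+\eta}h^{1-\eta})$.
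\end{proof}

\section{Counting along lines parallel to the centre}\label{sec:lines}

From now on $X=R^2$ and $\beta=\alpha/2$. For $0<u<1$ put
\[
w(u)=-\frac d{du}(1-u^\beta)^{1/\beta}=u^{\beta-1}(1-u^\beta)^{1/\beta-1}=(u^{-\beta}-1)^{1/\beta-1}.
\]
The weight $w$ is positive and has integral $1$. By the last expression, it is non-increasing if $\alpha\le2$ and increasing if $\alpha>2$.

\begin{lem}\label{lem:lines}
We have
\[
E(R)=2A^{-1/\beta}X\,D+O(X^d),\qquad\text{where}\quad D=\int_0^1P_{2d}(Xu)\,w(u)\,du.
\]
\end{lem}

\begin{proof}
The set $\{t:(z,t)\in B_R\}$ is empty if $\abs z>R$. Otherwise it is an interval of length $2A^{-1/\beta}X(1-(\abs z^2/X)^\beta)^{1/\beta}$. In both cases its length is
\[
L(z)=2A^{-1/\beta}X\int_0^1\mathbf 1_{\{\abs z^2\le Xu\}}\,w(u)\,du.
\]
An interval of length $L$ contains $L+O(1)$ integers, and $O(X^d)$ points $z\in\Z^{2d}$ have $\abs z\le R$. Hence
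\[
E(R)=\sum_{z\in\Z^{2d}}L(z)-\int_{\R^{2d}}L(z)\,dz+O(X^d).
\]
Inserting the formula for $L(z)$ proves the lemma.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For $s>0$, the set $I_s=\{u\in(0,1):w(u)>s\}$ is an interval, possibly empty. Let $\ell(s)$ be its length. Writing $w(u)=\int_0^\infty\mathbf 1_{I_s}(u)\,ds$ and using Fubini's theorem, we have
\begin{equation}\label{eq:layers}
D=\int_0^\infty\left(\int_{I_s}P_{2d}(Xu)\,du\right)ds.
\end{equation}
After the substitution $y=Xu$, Proposition \ref{prop:average} gives, for non-empty $I_s$,
\begin{equation}\label{eq:layer}
\abs{\int_{I_s}P_{2d}(Xu)\,du}\lesssim X^{d-1}(\sup I_s)^\eta\,\ell(s)^{1-\eta}.
\end{equation}

\subsection{The bound $R^{2d}$}
By Lemma \ref{lem:lines}, part (1) will follow from $\abs D\lesssim X^{d-1}$.

If $\alpha\le2$, then $I_s=(0,\ell(s))$. So \eqref{eq:layers} and \eqref{eq:layer} give
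\[
\abs D\lesssim X^{d-1}\int_0^\infty\ell(s)\,ds=X^{d-1}\int_0^1w(u)\,du=X^{d-1}.
\]

If $\alpha>2$, define $p>1$ by $1/p=1-2/\alpha$. As $u^{\beta-1}\le1$ and $1-u^\beta\ge1-u$, we have $w(u)\le(1-u)^{-1/p}$. Thus
\begin{equation}\label{eq:length}
\ell(s)\le\min\{1,s^{-p}\},
\end{equation}
and consequently
\[
\abs D\lesssim X^{d-1}\left(1+\int_1^\infty s^{-p(1-\eta)}\,ds\right).
\]
The integral converges precisely when $\eta<2/\alpha$. For $d\ge2$ we may take $\eta=1/\alpha$. For $d=1$ we have $\eta=\frac12$, and the condition reads $\alpha<4$. This proves part (1).

\subsection{The first Heisenberg group with $\alpha\ge4$}\label{sec:large}
Here $1<p\le2$. The inner integral in \eqref{eq:layers} is $O(\ell(s)^{1/2})$ by \eqref{eq:layer}, and it is $O(X^{1/3}\ell(s))$ by Lemma \ref{lem:sierpinski}. Define $s_0>1$ by $s_0^{p/2}=X^{1/3}$. We use the first bound for $s\le s_0$ and the second for $s>s_0$. Together with \eqref{eq:length}, this yields
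\[
\abs D\lesssim1+\int_1^{s_0}s^{-p/2}\,ds+X^{1/3}\int_{s_0}^\infty s^{-p}\,ds
\lesssim
\begin{cases}
\log X & \text{if }p=2,\\
s_0^{1-p/2} & \text{if }p<2.
\end{cases}
\]
Now $p=2$ means $\alpha=4$, and $s_0^{1-p/2}=X^{\frac13(\frac2p-1)}=R^{\frac23(1-\frac4\alpha)}$. Part (2) follows from Lemma \ref{lem:lines}, and all the upper bounds are proved.

\subsection{Sharpness for $\alpha=2$}

\subsubsection{Rational $A$}
This is the argument of \cite[\S5.1]{GNT} with a denominator inserted; compare \cite[Remark 1.3]{M}. Let $q$ be a positive integer with $qA\in\Z$. At lattice points, $\abs z^2+A\abs t$ lies in $q^{-1}\Z$. So for every positive integer $M$, the balls with $R^2=M$ and $R^2=M+\frac1{2q}$ contain the same lattice points. Their volumes differ by at least $\abs{B_1}M^d/(2q)$. Hence $\abs{E(R)}\ge\abs{B_1}M^d/(4q)$ at one of the two radii.

\subsubsection{Irrational $A$}
This case is not needed for the theorem of \cite{GNT}; it shows that rationality cannot be dropped. Since $2\lfloor x\rfloor+1=2x-2\psi(x)$, the count in Lemma \ref{lem:lines} can be made exact:
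\[
E(R)=\frac2A\left(\sum_{z\in\Z^{2d}}(X-\abs z^2)_+-\int_{\R^{2d}}(X-\abs z^2)_+\,dz\right)
-2\sum_{\abs z\le R}\psi\left(\frac{X-\abs z^2}A\right).
\]

In the bracket, replace summation by integration in one pair of coordinates at a time. When the other coordinates are fixed at $x$ with $\abs x\le R$, the change is $\int_0^{X-\abs x^2}P_2$. This is $O(X^{3/4})$ by \eqref{eq:poisson} and the second bound in \eqref{eq:decay}, which hold for all $b>0$. Summing or integrating over $x$, we find that the bracket is $O(X^{d-1/4})$.

By Weyl's theorem, the sequence $m^2/A$ is equidistributed modulo $1$, so its discrepancy tends to $0$. Koksma's inequality bounds the error in averaging a function along a sequence by the variation of the function times the discrepancy; see \cite[Chapters 1 and 2]{KN} for these results. For every $c\in\R$, the function $x\mapsto\psi(c-x)$ has mean $0$ and variation $2$ on $[0,1]$. Hence
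\[
\sup_{c\in\R}\ \sup_{0\le M\le R}\ \Bigl|\sum_{\abs m\le M}\psi(c-m^2/A)\Bigr|=o(R).
\]
Apply this to the last coordinate of $z$, for each of the $O(R^{2d-1})$ choices of the others. The sum involving $\psi$ is then $o(R^{2d})$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Comparison with other counting results}\label{sec:comparison}

\subsection{The first Heisenberg group}
Mao \cite{M} obtains $O(R^2(\log R)^{1/2})$ for $\alpha=1$ and for $2<\alpha<4$. He obtains $O(R^{19/8})$ for $1<\alpha<2$, and $O(R^{2+\delta(\alpha)})$ for $\alpha>4$. Theorem \ref{thm:main} improves each of these. The range $\alpha<4$ in part (1) cannot be extended to $\alpha=4$, because Gath \cite{Ga1} proved that $E(R)/R^2$ is unbounded when $d=1$, $\alpha=4$ and $A=1$.

Any better bound for the circle problem can replace Lemma \ref{lem:sierpinski}. If $\abs{P_2(y)}\lesssim(1+y)^\theta$, then \S\ref{sec:large} with $s_0^{p/2}=X^\theta$ gives
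\[
\abs{E(R)}\lesssim R^{2+2\theta(1-4/\alpha)}\qquad(\alpha>4).
\]
This is always smaller than the bound $R^{2+2\theta}$ that hyperplane slicing derives from the same input in \cite[\S5.2]{GNT}.

\subsection{Higher dimensions}
For $d=2$, Mao \cite{M} removes the logarithm in \eqref{eq:GNT} when $2<\alpha\le3$, and lowers its exponent to $1/3$ when $\alpha=1$ or $3<\alpha\le4$. In \cite{MY}, the bound $O(R^4)$ for $\alpha=4$ is also attributed to him. We have not seen this bound stated for all $\alpha>0$. His results cover general step-two groups, which we do not consider. He also points out that irrational parameters behave differently, and we claim no priority for the second half of part (3).

For $\alpha=4$, $A=1$ and $d\ge3$, Gath \cite{Ga2} and Mao and Yang \cite{MY} prove bounds with exponents below $2d$. These lie beyond Lemma \ref{lem:lines}, which ignores any cancellation between the errors on different lines.

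\begin{thebibliography}{GNT}

\bibitem[GNT]{GNT} R. Garg, A. Nevo and K. Taylor, \textit{The lattice point counting problem on the Heisenberg groups}, Ann. Inst. Fourier \textbf{65} (2015), 2199--2233. Statements and section numbers are quoted from arXiv:1404.6089.

\bibitem[Ga1]{Ga1} Y. A. Gath, \textit{On the best possible exponent for the error term in the lattice point counting problem on the first Heisenberg group}, arXiv:1710.02995.

\bibitem[Ga2]{Ga2} Y. A. Gath, \textit{On an analogue of the Gauss circle problem for the Heisenberg groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2022); arXiv:1912.06263.

\bibitem[Gr]{Gr} L. Grafakos, \textit{Classical Fourier analysis}, second edition, Springer, New York, 2008.

\bibitem[HW]{HW} G. H. Hardy and E. M. Wright, \textit{An introduction to the theory of numbers}, fifth edition, Oxford University Press, 1979.

\bibitem[Kr]{Kr} E. Kr\"atzel, \textit{Lattice points}, Kluwer, Dordrecht, 1988.

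\bibitem[KN]{KN} L. Kuipers and H. Niederreiter, \textit{Uniform distribution of sequences}, Wiley, New York, 1974.

\bibitem[M]{M} S.-C. Mao, \textit{Lattice point counting problems on step-two nilpotent Lie groups}, arXiv:2605.26033.

\bibitem[MY]{MY} S.-C. Mao and S. Yang, \textit{Lattice point counting in Cygan--Kor\'anyi balls on Heisenberg groups}, arXiv:2607.10971.

\bibitem[Wa]{Wa} A. Walfisz, \textit{Weylsche Exponentialsummen in der neueren Zahlentheorie}, VEB Deutscher Verlag der Wissenschaften, Berlin, 1963.

\end{thebibliography}
\end{document}
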